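\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath, url}

\newcommand{\isom}{\xrightarrow{\sim}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\eu}{eu}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\GG{\mathbb{G}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calK{\mathcal{K}}
\def\calL{\mathcal{L}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\calT{\mathcal{T}}
\def\calZ{\mathcal{Z}}
\def\bU{\mathbf{U}}
\def\bT{\mathbf{T}}
\def\gv{\mathfrak{g}^\vee}
\def\gs{\mathfrak{g}^{\vee*}}
\def\bv{\mathfrak{b}^\vee}
\def\tv{\mathfrak{t}^\vee}
\def\uv{\mathfrak{u}^\vee}
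\def\nv{\mathfrak{n}^\vee}
\def\np{\mathfrak{n}^\vee_\psi}
\def\uperp{\mathfrak{u}^{\vee\perp}}
\def\bperp{\mathfrak{b}^{\vee\perp}}
\def\frt{\mathfrak{t}}
\def\frc{\mathfrak{c}}
\def\frp{\mathfrak{p}}
\def\frZ{\mathfrak{Z}}
\def\sfp{\mathsf{p}}
\def\tT{\widetilde{T}}
\def\tG{\widetilde{G}}
\def\Grass{\mathcal{G}r}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\numberwithin{equation}{section}

\title[Homology of loop groups and coadjoint stabilizers]{Homology of loop groups and coadjoint stabilizers over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected compact Lie group $K$, Yun and Zhu identified the spectrum of the homology of $\Omega K$, and of its torus-equivariant homology, with centralizers in a Borel subgroup $B^\vee$ of the Langlands dual group, after inverting certain primes. We prove a version that holds over $\ZZ$ for every $K$: the spectrum is the stabilizer in $B^\vee$ of the Kostant section of the coadjoint representation. We extend this to loop rotation, and identify the Weyl group invariants with the quantum Toda algebra over $\ZZ$. This algebra computes the homology equivariant under $K$ and loop rotation exactly when the torsion primes of $K$ are inverted. At the torsion primes we give a spectral sequence for the $K$-equivariant homology, and show that it need not degenerate.
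\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact Lie group $K$, with complexification $G$, and a maximal torus $T\subset G$ such that $T\cap K$ is a maximal torus of $K$. The based loop group $\Omega K$ has the same ordinary and equivariant homology as the affine Grassmannian $\Grass_G$. In this note we describe the Hopf algebra $H_*(\Omega K,\ZZ)$ and its equivariant versions by means of the Langlands dual group scheme $G^\vee$, without inverting any prime.

Bott \cite{Bott} gave an algorithm for computing $H_*(\Omega K,\ZZ)$. The nil-Hecke ring of Kostant and Kumar \cite{KK} leads, as Peterson observed, to a combinatorial model. The dual group entered with the work of Ginzburg \cite{G}. Bezrukavnikov, Finkelberg and Mirkovi\'c \cite{BFM} identified $\Spec H^G_*(\Grass_G)$ with the regular centralizer of $G^\vee$, and Bezrukavnikov and Finkelberg \cite{BF} showed that loop rotation deforms it to the quantum Toda algebra; see also \cite{GR,L}. These results on the dual group have coefficients of characteristic zero.

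The integral problem was taken up by Yun and Zhu \cite{YZ}, for $G^{der}$ almost simple. They use the geometric Satake equivalence to construct elements $e\in\gv$ and $e^T\in\gv\otimes R_T[1/n_G]$, where $R_T=H^*_T(\mathrm{pt},\ZZ)$ and $n_G$ is an integer that depends on the isogeny type. Their main theorem \cite[Theorem 6.1]{YZ} gives isomorphisms
\begin{equation}\label{YZ}
\Spec H_*(\Grass_G)\cong B^\vee_e\ \text{ over }\ZZ[\tfrac1{\ell_G}],\qquad
\Spec H^T_*(\Grass_G)\cong B^\vee_{e^T}\ \text{ over }R_T[\tfrac1{\ell_Gn_G}],
\end{equation}
where $\ell_G\in\{1,2,3\}$ is the lacing number. The restrictions cannot be dropped from these statements. The element $e^T$ has denominator $n_G$, and the fiber of $B^\vee_e$ at a prime dividing $\ell_G$ is too large. At such a prime, \cite[Remark 6.2]{YZ} describes $\Spec H_*(\Grass_G)$ only as the closure of the generic fiber of $B^\vee_e$. Later, Riche \cite{R} studied the Kostant section and regular centralizer of the adjoint representation away from small primes, and Devalapurkar \cite{D} obtained $K$-theoretic and elliptic analogues of \eqref{YZ} for simply-laced groups.

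We show that both restrictions disappear if one uses the coadjoint representation $\gs$. Rationally this is a familiar reformulation \cite{BF,D}, but over $\ZZ$ it changes the stabilizers. Let $\psi\in\gs$ take the value $1$ on the negative simple root vectors, and $0$ on $\tv$ and on all other root vectors. Identify $\Spec R_T$ with the dual of $\tv$ and put $\kappa(h)=\psi+h$. Write $B^\vee_\psi\subset B^\vee$ and $B^\vee_\kappa\subset B^\vee\times\Spec R_T$ for the scheme-theoretic stabilizers.

\begin{theorem}[See Theorem \ref{th:main}(2)]\label{th:intro}
For every connected reductive group $G$ over $\CC$ there are isomorphisms of flat group schemes
\[
\Spec H_*(\Omega K,\ZZ)\isom B^\vee_\psi\ \text{ over }\ZZ,\qquad
\Spec H^{T\cap K}_*(\Omega K,\ZZ)\isom B^\vee_\kappa\ \text{ over }R_T.
\]
\end{theorem}

The equations of $B^\vee_\kappa$ are those of $B^\vee_{e^T}$, with the ones indexed by long roots divided by $\ell_G$. Thus Theorem \ref{th:intro} contains \eqref{YZ}; see \S\ref{ss:compare}.

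We deduce it from a stronger statement that includes loop rotation. Let $\tT=T\times\GG_m$ and $\tG=G\rtimes\GG_m$, where $\GG_m$ rotates loops as in \S\ref{ss:rot}, and let $\hbar$ be the new equivariant parameter. Let $N^\vee$ be the unipotent radical of the Borel subgroup opposite to $B^\vee$. Since $B^\vee$ is open in $N^\vee\backslash G^\vee$, each $x\in\gv$ defines a vector field $\partial_x$ on $B^\vee$.

\begin{theorem}[See Theorem \ref{th:main}(1)]\label{th:introrot}
For every $G$, the $R_T[\hbar]$-module $H^{\tT}_*(\Grass_G,\ZZ)$ is the quotient of $R_T[\hbar]\otimes\calO(B^\vee)$ by the images of the differential operators
\[
\hbar\,\partial_y+\kappa(\Ad(b)y)-\psi(y),\qquad y\in\nv .
\]
\end{theorem}

The $G$-equivariant homology is described in \cite[Proposition 6.6]{YZ} for almost simple, simply-connected $G$, after inverting the bad primes and, in type $A_n$, the primes dividing $n+1$. We find the exact range in which such a description holds. Let $\Sigma\subset\gs$ consist of the linear forms that agree with $\psi$ on $\nv$, and put $\calZ=\{(g,\xi)\in G^\vee\times\Sigma\mid g\xi\in\Sigma\}$. Let $\bT$ be the quantum Toda algebra over $\ZZ[\hbar]$, that is, the two-sided Whittaker reduction of the differential operators on $G^\vee$ (\S\ref{ss:toda}). A prime $p$ is a \emph{torsion prime} of $G$ when $H^*(G,\ZZ)$ has $p$-torsion. For example, $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ have none.

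\begin{theorem}[See Theorems \ref{th:G} and \ref{th:toda}]\label{th:introG}
For every $G$ there are isomorphisms
\[
\calO(\calZ)^{N^\vee\times N^\vee}\cong H^T_*(\Grass_G,\ZZ)^W,\qquad \bT\cong H^{\tT}_*(\Grass_G,\ZZ)^W.
\]
For a subring $k\subset\QQ$, each of the resulting ring homomorphisms
\[
H^G_*(\Grass_G,k)\to\calO(\calZ)^{N^\vee\times N^\vee}\otimes k,\qquad H^{\tG}_*(\Grass_G,k)\to\bT\otimes k
\]
is bijective if and only if the torsion primes of $G$ are invertible in $k$. In that case $\Spec H^G_*(\Grass_G,k)$ is the stabilizer in $G^\vee$ of a Kostant slice in $\gs\otimes k$.
\end{theorem}

At the torsion primes we do not compute $H^G_*(\Grass_G,\ZZ)$, which contains $H^*(BG,\ZZ)$ as a direct summand. We do show that its descent spectral sequence has $E_2$-term $H^*(N^\vee\times N^\vee,\calO(\calZ))$, and that this spectral sequence does not always degenerate (Remark \ref{r:spin}). For a related approach to $H^*(BG)$, through the derived Satake equivalence, see Kubrak's lecture \cite{Ku}.

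The proofs use neither the geometric Satake equivalence nor Bott's generators. Following a method of \cite{BFM}, we compare two flat modules at the primes of height one. On the dual side, flatness comes from the fact that $\psi$ is regular in every characteristic, and the local computation comes from the Shapovalov determinant. Verma modules were used for a related purpose, over $\CC$, in \cite{BF,GR}.

\medskip

\noindent\emph{Plan of the paper.} In \S\ref{s:kostant} we study the section $\kappa$ over $\ZZ$. The two sides of Theorem \ref{th:introrot} are computed in codimension one in \S\ref{s:top} and \S\ref{s:wh}, and they are compared in \S\ref{s:proof}. The classical half of Theorem \ref{th:introG} is proved in \S\ref{s:G}, and the quantum half in \S\ref{s:toda}.

\medskip

\noindent\emph{Conventions and notation.} Homology has integer coefficients, and tensor products are over $\ZZ$, unless stated otherwise. We fix a Borel subgroup $B\supset T$ of $G$. Let $\Lambda$ be the cocharacter lattice of $T$ and $W$ the Weyl group. As in \cite{YZ}, the letters $\alpha,\beta\in\Lambda$ denote roots of $G^\vee$, and $\alpha^\vee,\beta^\vee$ the corresponding roots of $G$. The simple roots of $G^\vee$ are $\alpha_1,\dots,\alpha_l$. We write $r$ for $\dim T$, $d$ for the number of positive roots, and $2\rho$, $2\rho^\vee$ for the sums of the positive roots of $G^\vee$ and of $G$.

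The group $G^\vee$ is split and pinned over $\ZZ$, and $B^\vee=T^\vee U^\vee$. Thus $\gv=\nv\oplus\tv\oplus\uv$, with Chevalley root vectors $e_\beta\in\uv$ and $f_\beta\in\nv$ such that $[e_\beta,f_\beta]=\beta^\vee$. Put $f_i=f_{\alpha_i}$. The lattice $\tv$ is the character lattice of $T$, so $R_T=\Sym\tv$. We view $\frt=\Spec R_T$ as the space of linear forms on $\gv$ that vanish on $\nv\oplus\uv$. We also view $\kappa$ as a linear map $\gv\to R_T$: it is $\psi$ on $\nv$, the inclusion on $\tv$, and zero on $\uv$. The coadjoint action is written $g\xi$, and $\perp$ denotes annihilators in $\gs$. Finally, $S=R_T[\hbar]$ and $Q=\Frac S$.

\section{The coadjoint Kostant section}\label{s:kostant}

The restriction $\psi|_{\nv}$ is the differential of a homomorphism $N^\vee\to\GG_a$, so $N^\vee$ preserves $\Sigma$. The group $B^\vee$ preserves $\uperp$ and each fiber $h+\bperp$ of the projection $\uperp\to\frt$. We have $\Sigma\cap\uperp=\kappa(\frt)$ as schemes. Hence, for points $b$ of $B^\vee$ and $h$ of $\frt$ with values in any ring,
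\begin{equation}\label{fix}
b\kappa(h)\in\Sigma\iff b\kappa(h)=\kappa(h).
\end{equation}
Applying this to $b^{-1}$ gives
\begin{equation}\label{eqns}
\calO(B^\vee_\kappa)=R_T\otimes\calO(B^\vee)\big/\bigl(\kappa(\Ad(b)y)-\psi(y):y\in\nv\bigr).
\end{equation}
We also note that
\begin{equation}\label{simple}
(au\xi)(f_i)=\alpha_i(a)\,\xi(f_i)\qquad(a\in T^\vee,\ u\in U^\vee,\ \xi\in\bperp).
\end{equation}
In this section $k$ is an algebraically closed field of any characteristic.

\begin{lemma}\label{l:cell}
If $g\in G^\vee(k)$ lies outside the big cell $N^\vee B^\vee$, there is $z\in\uv_k$ with $\Ad(g)z\in\nv_k$ and $\psi(\Ad(g)z)=1$. Consequently, if $g\in G^\vee$ and $\xi\in\uperp$ are points with values in any ring and $g\xi\in\Sigma$, then $g\in N^\vee B^\vee$.
\end{lemma}
\begin{proof}
Write $g=n\dot wb$ with $n\in N^\vee$, $b\in B^\vee$ and $w\ne1$. Choose $i$ with $w^{-1}\alpha_i<0$, and take $z=\Ad(\dot wb)^{-1}f_i$. Since the big cell is open, the second assertion can be checked on geometric points. If it failed, we would have $0=\xi(z)=(g\xi)(\Ad(g)z)=1$.
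\end{proof}

\begin{lemma}\label{l:GS}
The morphism $\eta:N^\vee\times\frt\to\Sigma$, $(n,h)\mapsto n\kappa(h)$, is the base change to $\Sigma$ of the Grothendieck--Springer map $G^\vee\times^{B^\vee}\uperp\to\gs$. It is finite and faithfully flat.
\end{lemma}
\begin{proof}
By Lemma \ref{l:cell}, the preimage of $\Sigma$ lies in the open subscheme $N^\vee\times\uperp$, where it equals $N^\vee\times(\Sigma\cap\uperp)$. Thus $\eta$ is proper and affine, hence finite. Over each $k$ it is a finite morphism between affine spaces of dimension $d+r$, hence surjective and flat. Flatness over $\ZZ$ follows from the fiberwise criterion.
\end{proof}

\begin{prop}\label{p:flat}
The morphism $o:B^\vee\times\frt\to\uperp$, $(b,h)\mapsto b\kappa(h)$, is flat.
\end{prop}

The main point is that $\psi$ is regular in all characteristics. Coadjoint orbits in bad characteristic are studied in \cite{KW,X}; we give a direct argument that does not depend on the type.

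\begin{proof}
We first work over $k$. Let $\xi\in\bperp$ satisfy $\xi(f_i)\neq0$ for all $i$. We claim that $\xi\in B^\vee\psi$.

Observe that $g\xi\in\uperp$ implies $g\in B^\vee$. Indeed, if $g=b\dot wb'$, then $b'\xi$ vanishes on $\Ad(\dot w^{-1})\uv$. For $w\neq1$ this space contains some $f_i$, contradicting \eqref{simple}.

Let $A\subset G^\vee$ be the closed set of $g$ such that $(g\xi)(f_\beta)=0$ for all non-simple $\beta>0$. It is defined by $d-l$ equations, so its components have dimension at least $\dim B^\vee+l$. Consider
\[
q:A\to\AA^l,\qquad g\mapsto\bigl((g\xi)(f_i)\bigr)_i .
\]
By the observation, $q^{-1}(0)=\dot w_0B^\vee$, where $w_0$ is the longest element of $W$. This fiber has dimension $\dim B^\vee$, so $q$ is dominant on any component through $\dot w_0$. Hence there is $g\in A$ with all $(g\xi)(f_i)\ne0$. Multiplying $g$ on the left by an element of $T^\vee$, we arrange that $g\xi\in\Sigma$. By Lemma \ref{l:cell} we have $g=nb$, and then $b\xi\in\Sigma\cap\bperp=\{\psi\}$. This proves the claim.

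So $B^\vee\psi$ is dense in $\bperp$, and $\dim B^\vee_\psi=r$. We pass to general $h$ by contraction, as in \cite[\S6]{YZ}. The function $h\mapsto\dim B^\vee_{\kappa(h)}$ is upper semicontinuous, being the fiber dimension of $B^\vee_\kappa$ along the unit section. It is invariant under scaling, because $\kappa(ch)$ is $T^\vee$-conjugate to $c\kappa(h)$ for $c\in k^\times$. It is therefore at most $r$ everywhere. Thus the orbit map $B^\vee\to h+\bperp$ is a morphism between smooth varieties of dimensions $d+r$ and $d$, with fibers of dimension at most $r$. Such a morphism is flat. The fiberwise criterion over $\frt$ now shows that $o$ is flat.
\end{proof}

\begin{lemma}\label{l:rss}
If $h\in\frt(k)$ and $\beta^\vee(h)\ne0$ for all $\beta$, then $u\mapsto u^{-1}h$ is an isomorphism of schemes $U^\vee_k\isom h+\bperp_k$.
\end{lemma}
\begin{proof}
Let $u_\gamma$ be the root coordinates on $U^\vee$. By $T^\vee$-equivariance, the function $h(\Ad(u)f_\beta)$ is the sum of $\pm\beta^\vee(h)u_\beta$ and a polynomial in the $u_\gamma$ with $\gamma$ of smaller height than $\beta$.
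\end{proof}

\section{Equivariant homology in codimension one}\label{s:top}

\subsection{Loop rotation}\label{ss:rot}
Let $\Grass_G=G(\CC(\!(t)\!))/G(\CC[[t]])$. We regard $\rho$ as a cocharacter of the adjoint torus of $G$, and let $z\in\GG_m$ act by
\[
g(t)\mapsto\Ad(\rho(z))\,g(zt).
\]
This defines $\tG=G\rtimes\GG_m$, its maximal torus $\tT$, and their actions on $\Grass_G$. We have $H^*_{\tT}(\mathrm{pt})=S$. The twist by $\rho$ corresponds to the shift in the Harish-Chandra isomorphism. If $G$ has connected center, then $\rho$ lifts to $T$ and the twist is only a change of coordinates on $\tT$.

Equivariant homology is the direct limit of the equivariant Borel--Moore homology of finite unions of Schubert varieties. Let $I$ be the Iwahori subgroup attached to $B$, and let $C_\lambda=It^\lambda$ for $\lambda\in\Lambda$. The classes $[\overline{C_\lambda}]$ form an $S$-basis of
\[
H:=H^{\tT}_*(\Grass_G).
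\]
Hence the homology equivariant under any subtorus of $\tT$ is obtained from $H$ by base change. The cell $C_\lambda$ is $\tT$-equivariantly the product of the affine root subgroups of $I$ that do not fix $t^\lambda$. If $\eu_\lambda\in S$ is the product of their weights, then
\begin{equation}\label{triang}
[t^\lambda]\in\eu_\lambda[\overline{C_\lambda}]+\sum_{C_\mu\subset\overline{C_\lambda},\ \mu\ne\lambda}S\,[\overline{C_\mu}].
\end{equation}
As $\eu_\lambda$ is nonzero modulo $\hbar$, the classes $[t^\lambda]$ form a basis of $H\otimes_SQ$, and also of $H^T_*(\Grass_G)\otimes_{R_T}\Frac R_T$. Let $Q[\Lambda]$ be the $Q$-vector space with basis $e^\lambda$, $\lambda\in\Lambda$. We embed $H$ in it by $[t^\lambda]\mapsto e^\lambda$.

\subsection{Affine roots}
By an \emph{affine root} we mean an element $\pi=\beta^\vee+n\hbar$ of $S$, with $\beta>0$ and $n\in\ZZ$. Put
\[
m_\pi(\lambda)=\langle\beta^\vee,\lambda+\rho\rangle-n,\qquad s_\pi\lambda=\lambda-m_\pi(\lambda)\beta .
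\]
Then $m_\pi(s_\pi\lambda)=-m_\pi(\lambda)$, and $s_\pi$ is an involution of $\Lambda$.

Suppose that $G$ has connected center. Then the simple roots of $G$ are part of a basis of $\tv$, so every $\beta^\vee$ is primitive. The affine roots are therefore prime elements of $S$. None of them is associated to another one, to $\hbar$, or to a prime number. For a prime $\frp\subset S$ of height one, define $L_\frp\subset Q[\Lambda]$ by
\[
L_\frp=\begin{cases}
S_\frp[\Lambda]&\text{if $\frp$ contains no affine root},\\
S_\frp[\Lambda]+\sum_{\lambda}S_\frp\,(e^\lambda-e^{s_\pi\lambda})/\pi&\text{if $\frp=(\pi)$ for an affine root $\pi$}.
\end{cases}
\]

\begin{lemma}\label{l:top}
If $G$ has connected center, then $H_\frp=L_\frp$ for every prime $\frp$ of height one.
\end{lemma}
\begin{proof}
The affine root subgroup with root $\beta^\vee$ and parameter in $\CC t^j$ has weight $\beta^\vee+(j+\langle\beta^\vee,\rho\rangle)\hbar$. So $\eu_\lambda$ is, up to sign, a product of distinct affine roots. If $\frp$ contains no affine root, the lemma follows from \eqref{triang}.

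Let $\frp=(\pi)$. The two affine root subgroups of weights $\pm\pi$ generate an image of $\mathrm{SL}_2$, and exactly one of them lies in $I$; call it $I_\pi$. This $\mathrm{SL}_2$ fixes $t^\lambda$ if $m_\pi(\lambda)=0$. Otherwise its orbit through $t^\lambda$ is a projective line with $\tT$-fixed points $t^\lambda$ and $t^{s_\pi\lambda}$, and with class $\pm(e^\lambda-e^{s_\pi\lambda})/\pi$. Thus $L_\frp\subset H_\frp$.

If $I_\pi$ fixes $t^\lambda$, then $\eu_\lambda$ is a unit in $S_\frp$. If not, then $\eu_\lambda/\pi$ is a unit, and the line lies in $\overline{C_\lambda}$. Attach to $\lambda$ the class of the point in the first case and the class of the line in the second. By \eqref{triang}, these elements of $L_\frp$ are expressed in the basis $[\overline{C_\lambda}]$ by a triangular matrix with units on the diagonal. They therefore span $H_\frp$.
\end{proof}

\section{Whittaker coinvariants}\label{s:wh}

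\subsection{A graded category of modules}\label{ss:cat}
Let $\bU$ be the $\ZZ[\hbar]$-algebra generated by the $\ZZ$-module $\gv$ with relations $xy-yx=\hbar[x,y]$, and let $\bU_S=S\otimes_{\ZZ[\hbar]}\bU$. The subalgebras $\bU(\bv)$, $\bU_S(\nv)$, etc.\ are defined in the same way. An element $x\in\tv\subset\bU$ is to be distinguished from the central element $\kappa(x)\in S$.

We give $S$ its cohomological grading, and an element of $\gv\subset\bU$ of weight $\gamma$ the degree $2+\langle2\rho^\vee,\gamma\rangle$. A function $\varphi$ on $B^\vee$, $N^\vee$ or $G^\vee$ with $\varphi(a^{-1}ga)=\gamma(a)\varphi(g)$ for $a\in T^\vee$ has degree $\langle2\rho^\vee,\gamma\rangle$. The $f_i$ have degree $0$, so $\kappa$ preserves degrees.

Let $\calC$ be the abelian category of graded $\bU_S$-modules $M$ with an $S$-linear algebraic action of $B^\vee$ such that:
\begin{itemize}
\item the coaction $M\to M\otimes\calO(B^\vee)$ preserves degrees;
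\item the map $\gv\otimes M\to M$ is $B^\vee$-equivariant;
\item each $x\in\bv$ acts as $\kappa(x)+\hbar\,\mathrm{d}(x)$, where $\mathrm d$ is the differential of the $B^\vee$-action.
\end{itemize}
For a graded $B^\vee$-module $E$, the last formula makes $S\otimes E$ a $\bU_S(\bv)$-module, and
\[
\Ind(E)=\bU_S\otimes_{\bU_S(\bv)}(S\otimes E)\cong\bU_S(\nv)\otimes E
\]
is an object of $\calC$. The character $\lambda$ of $B^\vee$ gives the Verma module $V_\lambda=\bU_S(\nv)v_\lambda$.

Put $\np=\{y-\psi(y)\mid y\in\nv\}$ and $\Wh(M)=M/\np M$. We extend $\psi$ to an $S$-algebra homomorphism $\bU_S(\nv)\to S$. Then $\Wh(\Ind E)=S\otimes E$.

\begin{prop}\label{p:exact}
The functor $\Wh$ is exact on $\calC$.
\end{prop}
\begin{proof}
Let $\Wh_1(M)$ be the first homology of the Chevalley--Eilenberg complex $\bigwedge^\bullet\nv\otimes M$ for the operators $y-\psi(y)$. We show that it vanishes.

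Suppose first that $\hbar M=0$. Then $M$ is a $B^\vee$-equivariant quasi-coherent sheaf on $\uperp$, and the complex is the Koszul complex computing $L\kappa^*M$. Let $\mathrm{pr}:B^\vee\times\frt\to\frt$ be the projection and $i$ its unit section, so that $\kappa=o\circ i$. Equivariance gives $o^*M\cong\mathrm{pr}^*\kappa^*M$. The map $\mathrm{pr}$ is flat, and so is $o$ by Proposition \ref{p:flat}. Hence
\[
L\kappa^*M=Li^*o^*M\cong Li^*\mathrm{pr}^*\kappa^*M=\kappa^*M,
\]
and $\Wh_1(M)=0$. By d\'evissage the same holds if a power of $\hbar$ kills $M$.

In general, $M$ is the filtered union of the images of objects $\Ind(E)$ with $E$ finitely generated over $\ZZ$. So we may assume $M=\Ind(E)/M'$ for such an $E$. As $\bU_S$ is noetherian, the $\hbar$-power torsion of $M$ is killed by a single power of $\hbar$. Dividing by it, we may assume that $\hbar$ is injective on $M$. Then $\Wh_1(M/\hbar M)=0$ shows that $\hbar$ is surjective on $\Wh_1(M)$.

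On the other hand $\Wh_1(\Ind E)=0$, so $\Wh_1(M)$ embeds in $\Wh(M')$. The module $M'$ is finitely generated, hence a quotient of some $\Ind(E')$ with $E'$ finitely generated. Thus $\Wh(M')$ is a quotient of $S\otimes E'$, and its grading is bounded below. Since $\hbar$ has degree $2$, we get $\Wh_1(M)=0$.
\end{proof}

\subsection{The module $P$}\label{ss:P}
For $x\in\gv$, let $\partial_x$ be the vector field on $N^\vee\backslash G^\vee$ given by right translation. On $P=S\otimes\calO(B^\vee)$ define
\begin{equation}\label{action}
(x\varphi)(b)=\kappa(\Ad(b)x)\,\varphi(b)+\hbar\,(\partial_x\varphi)(b).
\end{equation}
This is an action of $\bU_S$. Indeed, $\psi|_{\nv}$ and $\kappa|_{\bv}$ are Lie algebra characters, so the $1$-form $\omega=\psi(n^{-1}dn)+\kappa(db\,b^{-1})$ on the big cell is closed. Its value at $nb$ on the left-invariant vector field $x$ is $\kappa(\Ad(b)x)$. So \eqref{action} is the action of the flat $\hbar$-connection $\hbar d+\omega$ on left $N^\vee$-invariant functions.

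With $B^\vee$ acting by right translation, $P$ is an object of $\calC$. Put
\[
\calM=\Wh(P).
\]
This is the quotient in Theorem \ref{th:introrot}. We write $e^\lambda$ for the character $\lambda$ viewed as a function on $B^\vee$, and also for its class in $\calM$. For $y\in\nv$ the vector field $\partial_y$ vanishes at $1$, so
\begin{equation}\label{counit}
(y\varphi)(1)=\psi(y)\varphi(1)\qquad\text{for all }y\in\bU_S(\nv).
\end{equation}
Hence evaluation at $1$ descends to an $S$-linear map $\epsilon:\calM\to S$, with $\epsilon(e^\lambda)=1$.

\begin{cor}\label{c:flat}
The $S$-module $\calM$ is flat.
\end{cor}
\begin{proof}
The module $P$ is free over $S$. By Proposition \ref{p:exact}, the functor $E\mapsto E\otimes_S\calM=\Wh(E\otimes_SP)$ is exact on graded $S$-modules. For a graded module this is equivalent to flatness \cite[A.I.2.18]{NV}.
\end{proof}

\subsection{Comparison with Verma modules}\label{ss:verma}
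For the rest of this section, assume that $G$ has connected center. Let $V=\bigoplus_{\lambda\in\Lambda}V_\lambda$, and let $\iota:V\to P$ be the morphism in $\calC$ with $\iota(v_\lambda)=e^\lambda$.

Let $P_{\lambda,\nu}\subset P$ consist of the $\varphi$ with $\varphi(aba')=\lambda(a)\nu(a')\varphi(b)$ for $a,a'\in T^\vee$. Let $V_{\lambda,\nu}$ be the $\nu$-weight space of $V_\lambda$. Both are free $S$-modules of rank $\sfp(\lambda-\nu)$, where $\sfp$ is the Kostant partition function.

Replacing $\psi$ by $0$ in \eqref{action} gives a second action of $\bU_S$ on $P$. It commutes with left translation by $T^\vee$, so it preserves the index $\lambda$. The difference between the two actions of $x$ is multiplication by $\psi(\Ad(b)x)$, a sum of terms that each lower $\lambda$ by a simple root. Therefore
\begin{equation}\label{blocks}
\iota(V_{\lambda,\nu})\subset\bigoplus_{\nu\le\mu\le\lambda}P_{\mu,\nu},
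\end{equation}
and the diagonal block $\iota_{\lambda,\nu}:V_{\lambda,\nu}\to P_{\lambda,\nu}$ is computed by the second action.

We recall two facts about the Verma module of highest weight $\chi$ for a split reductive Lie algebra in characteristic zero. By Shapovalov's formula \cite[Theorem 5.8]{H}, the determinant of its contravariant form in weight $\chi-\gamma$ is a nonzero rational constant times
\[
\prod_{\beta>0}\prod_{m\ge1}\bigl(\langle\beta^\vee,\chi+\rho\rangle-m\bigr)^{\sfp(\gamma-m\beta)}.
\]
By Verma's theorem \cite[Theorem 4.6]{H}, if $\beta>0$ and $\langle\beta^\vee,\chi+\rho\rangle=m$ is a positive integer, the module has a nonzero singular vector of weight $\chi-m\beta$.

\begin{lemma}\label{l:det}
We have $\det\iota_{\lambda,\nu}=\pm\prod\pi^{\sfp(s_\pi\lambda-\nu)}$, where the product is over the affine roots $\pi$ with $m_\pi(\lambda)>0$.
\end{lemma}
\begin{proof}
Use the second action. Over $Q$, the operators $x/\hbar$ give an action of the Lie algebra $\gv$, for which $e^\lambda$ is a highest weight vector of weight $\kappa/\hbar+\lambda$. The pairing $(z,\varphi)\mapsto(z\varphi)(1)$, between the weight $\lambda-\nu$ part of the enveloping algebra of $\uv$ and $P_{\lambda,\nu}\otimes_SQ$, is perfect and defined over $\QQ$. Composed with $\iota_{\lambda,\nu}$, it gives the contravariant form. By Shapovalov's formula, $\det\iota_{\lambda,\nu}$ is $c\hbar^j$ times the stated product, with $c\in\QQ^\times$ and $j\in\ZZ$. The determinant lies in $S$, so unique factorization gives $c\in\ZZ$ and $j\ge0$.

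Now specialize to $\hbar=0$ and to a point $h\in\frt(k)$ with all $\beta^\vee(h)\neq0$. Such points exist in every characteristic, because the $\beta^\vee$ are primitive. The map $\bigoplus_\nu\iota_{\lambda,\nu}$ becomes $e^\lambda$ times the ring homomorphism $\Sym\nv_k\to\calO(U^\vee_k)$ given by $y\mapsto h(\Ad(u)y)$. This is bijective by Lemma \ref{l:rss}. Hence $j=0$ and no prime divides $c$.
\end{proof}

By \eqref{blocks} and Lemma \ref{l:det}, the map $\iota$ is injective, and it becomes bijective once the affine roots are inverted. So $S[\Lambda]=\Wh(V)\to\calM$ also becomes bijective once they are inverted. Together with Corollary \ref{c:flat}, this embeds $\calM$ in $Q[\Lambda]$.

\begin{prop}\label{p:local}
If $G$ has connected center, then $\calM_\frp=L_\frp$ for every prime $\frp$ of height one.
\end{prop}
\begin{proof}
Only the case $\frp=(\pi)$ remains. Write $s=s_\pi$ and $\Lambda^+_\pi=\{\lambda\mid m_\pi(\lambda)>0\}$, and identify $V$ with its image in $P$.

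Let $\lambda\in\Lambda_\pi^+$. The domain $S/\pi$ has characteristic zero, and $\hbar\neq0$ in it. Apply Verma's theorem over its fraction field, clear denominators, and take a homogeneous component. We obtain a homogeneous $\theta_\lambda\in\bU_S(\nv)$ of weight $s\lambda-\lambda$ such that the image of $\theta_\lambda v_\lambda$ in $V_\lambda/\pi$ is nonzero and killed by $\uv$. This image is $U^\vee$-invariant, since $V_\lambda/\pi$ is torsion-free over $\ZZ[\hbar]$. Up to a shift of grading, it therefore defines a morphism $V_{s\lambda}/\pi\to V_\lambda/\pi$ in $\calC$. The morphism is injective because $\bU_S(\nv)/\pi$ is a domain. The functor $\Wh$ turns it into multiplication by $c_\lambda:=\psi(\theta_\lambda)$ on $S/\pi$. By Proposition \ref{p:exact},
\begin{equation}\label{unit}
c_\lambda\notin(\pi).
\end{equation}

The image of $\theta_\lambda e^\lambda$ in $P/\pi$ is right $U^\vee$-invariant of weight $s\lambda$, so it is a multiple of $e^{s\lambda}$. By \eqref{counit} the multiplier is $c_\lambda$. Hence
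\[
z_\lambda=(\theta_\lambda e^\lambda-c_\lambda e^{s\lambda})/\pi
\]
lies in $P$. We claim that
\begin{equation}\label{gen}
P_\frp=V_\frp+\sum_{\lambda\in\Lambda^+_\pi}\bU_S(\nv)_\frp\,z_\lambda .
\end{equation}

Fix $\nu\in\Lambda$ and $j\ge0$. Let $\Lambda'$ be the finite set of $\lambda\ge\nu$ with $\langle2\rho^\vee,\lambda-\nu\rangle\le j$. Put $V'=\bigoplus_{\lambda\in\Lambda'}V_{\lambda,\nu}$ and $P'=\bigoplus_{\lambda\in\Lambda'}P_{\lambda,\nu}$. By \eqref{blocks} and Lemma \ref{l:det}, we have $V'\subset P'$, and $(P'/V')_\frp$ has length
\begin{equation}\label{length}
\sum_{\lambda\in\Lambda'\cap\Lambda^+_\pi}\sfp(s\lambda-\nu).
\end{equation}
Consider the elements $yz_\lambda$, where $\lambda\in\Lambda'\cap\Lambda_\pi^+$ and $y$ runs through a basis of the weight $\nu-s\lambda$ part of $\bU_S(\nv)$. Their number is \eqref{length}. We have
\[
\pi yz_\lambda=y\theta_\lambda v_\lambda-c_\lambda yv_{s\lambda}\in V',
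\]
and so $yz_\lambda\in P'$. These elements of $V'$ are linearly independent modulo $\pi$. To see this, project to $\bigoplus_{\lambda\in\Lambda^+_\pi}V_\lambda$. The projection kills the second terms, as $s\lambda\notin\Lambda^+_\pi$, and right multiplication by $\theta_\lambda$ is injective on $\bU_S(\nv)/\pi$. Thus the $yz_\lambda$ span a submodule of $(P'/V')_\frp$ of length \eqref{length}, which must be the whole module. Varying $\nu$ and $j$ proves \eqref{gen}.

By \eqref{gen}, the module $\calM_\frp$ is spanned by the $e^\lambda$ and the classes of the $z_\lambda$. The latter are $c_\lambda(e^\lambda-e^{s\lambda})/\pi$, and $c_\lambda$ is a unit in $S_\frp$ by \eqref{unit}. Every two-element orbit of $s$ meets $\Lambda^+_\pi$, so $\calM_\frp=L_\frp$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{theorem}\label{th:main}
Let $G$ be any connected reductive group over $\CC$.
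\begin{enumerate}
\item There is a unique isomorphism of $S$-modules $\calM\isom H^{\tT}_*(\Grass_G)$ with $e^\lambda\mapsto[t^\lambda]$ for all $\lambda$. It takes degree $-i$ to $H_i^{\tT}(\Grass_G)$.
\item It induces isomorphisms of flat group schemes $\Spec H^T_*(\Grass_G)\isom B^\vee_\kappa$ over $R_T$, and $\Spec H_*(\Grass_G)\isom B^\vee_\psi$ over $\ZZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
The module $H$ is free, and the classes $[t^\lambda]$ have degree $0$ and span $H\otimes_SQ$. So in (1) only existence has to be proved.

Step I. Suppose that $G$ has connected center. Tensoring the exact sequence
\[
0\to S\to Q\to\bigoplus_{\operatorname{ht}\frp=1}Q/S_\frp
\]
with a flat $S$-module shows that such a module is the intersection of its localizations at the primes of height one. This applies to $H$, and to $\calM$ by Corollary \ref{c:flat}. Lemma \ref{l:top} and Proposition \ref{p:local} now give $\calM=\bigcap_\frp L_\frp=H$ inside $Q[\Lambda]$.

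Step II. For general $G$, put $G_1=(G\times T)/Z(G)$. This group has connected center, contains $G$, and has the same derived group. We mark the objects attached to it by the index $1$. Then $\Lambda\subset\Lambda_1$, and both $\calM_1$ and $H_1$ are graded by $\Lambda_1/\Lambda$, as follows.

The dual map $G_1^\vee\to G^\vee$ is the quotient by a central torus with character lattice $\Lambda_1/\Lambda$. This torus acts on $P_1$, commuting with $\nv$. The part of weight zero is $S_1\otimes\calO(B^\vee)$, and its base change along $S_1\to S$ is $P$ with the action \eqref{action} of $\nv$. Hence $\calM=S\otimes_{S_1}(\calM_1)_0$.

The grading of $H_1$ comes from the connected components of $\Grass_{G_1}$. The union of the components that contain some $t^\lambda$ with $\lambda\in\Lambda$ is $\Grass_G$. Hence $H=S\otimes_{S_1}(H_1)_0$. The isomorphism of Step I for $G_1$ respects the two gradings, because it matches $e^\lambda$ with $[t^\lambda]$. This proves (1).

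Step III. By \eqref{eqns} and \eqref{action} we have $\calM/\hbar\calM=\calO(B^\vee_\kappa)$. So (1) gives an isomorphism of free $R_T$-modules $\calO(B^\vee_\kappa)\isom H^T_*(\Grass_G)$. The functions $e^\lambda$ are group-like and satisfy $e^\lambda e^\mu=e^{\lambda+\mu}$. The point classes $[t^\lambda]$ have the same properties, since the $t^\lambda$ form a subgroup of $\Omega K$ fixed by $T\cap K$. These elements span both sides over $\Frac R_T$, so the map is an isomorphism of Hopf algebras. Base change along the augmentation $R_T\to\ZZ$ gives the non-equivariant statement.
\end{proof}

\begin{remark}
The homology equivariant under $T$ and untwisted loop rotation is also determined by the theorem. That torus acts through a subtorus of $\tT_1$, so its homology is a base change of $(\calM_1)_0$.
\end{remark}

\subsection{Comparison with the theorem of Yun and Zhu}\label{ss:compare}
Suppose that $G^{der}$ is almost simple, and normalize lengths so that the short roots of $G^\vee$ have $|\beta|^2=1$. There is a $G^\vee$-equivariant linear map $\Theta:\gs_\QQ\to[\gv_\QQ,\gv_\QQ]$ with $\Theta(\beta)=-|\beta|^2\beta^\vee$ for all roots $\beta$. Let $\{f_\beta^*\}$ be the basis of $\bperp$ dual to $\{f_\beta\}$. The coadjoint action of $f_\beta$ sends $f^*_\beta$ to $-\beta$, whence $\Theta(f_\beta^*)=-|\beta|^2e_\beta$.

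By \cite[Propositions 5.6 and 5.7]{YZ}, it follows that $e=\Theta(\psi)$ and $e^T=\Theta(\kappa)$ for a suitable choice of signs in the pinning. Therefore
\[
\Ad(b)e^T-e^T=-\sum_{\beta>0}|\beta|^2\,(b\kappa-\kappa)(f_\beta)\,e_\beta .
\]
So the equations of $B^\vee_{e^T}$ are those of $B^\vee_\kappa$ multiplied by $|\beta|^2\in\{1,\ell_G\}$, and likewise for $B^\vee_e$ and $B^\vee_\psi$. This recovers \eqref{YZ}. Our embedding of $\Spec H^T_*(\Grass_G)$ in $B^\vee\times\frt$ is moreover the one constructed in \cite{YZ}. Indeed, over $\Frac R_T$ the group $B^\vee_{e^T}$ projects isomorphically to $T^\vee$, and both embeddings pull $e^\lambda$ back to $[t^\lambda]$, by \cite[Remark 3.4]{YZ}.

As a check, take type $G_2$. The presentation displayed in \cite[Remark 6.2]{YZ} is
\[
\ZZ[A,C,D,E,F]\big/\bigl(2C-3A^2,\ 3(D-3A^3),\ 3(E+C^2-9A^4)\bigr).
\]
Dividing the last two relations by $3$ leaves $\ZZ[A,C,F]/(2C-3A^2)$. With $u=A$, $v=C-A^2$ and $w=F$, this is Bott's ring $\ZZ[u,v,w]/(2v-u^2)$.

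\subsection{The cohomology}
By \eqref{simple}, we have $B^\vee_\psi=Z^\vee\times U^\vee_\psi$, where $Z^\vee$ is the center of $G^\vee$. Theorem \ref{th:main} matches the grading by characters of $Z^\vee$ with the grading by components of $\Grass_G$. So $\calO(U^\vee_\psi)$ is the homology of the neutral component $\Grass^0_G$. The next statement extends \cite[Corollary 6.4]{YZ} to arbitrary coefficients.

\begin{cor}
For every commutative ring $k$, the Hopf algebra $H^*(\Grass_G^0,k)$ is isomorphic to the algebra of distributions $\Dist(U^\vee_\psi\otimes k)$, with the coproduct dual to multiplication of functions.
\end{cor}
\begin{proof}
The graded algebra $\calO(U^\vee_\psi)\otimes k=H_*(\Grass^0_G,k)$ is connected and finitely generated, and each graded piece is free of finite rank. A linear form on it kills a power of the augmentation ideal if and only if it kills almost all graded pieces. So both sides are its graded dual.
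\end{proof}

\section{The $G$-equivariant homology}\label{s:G}

The group $W$ is the Weyl group of both $G$ and $\tG$. It acts on $S$ by fixing $\hbar$ and by
\begin{equation}\label{dot}
x\mapsto wx+\langle wx-x,\rho\rangle\hbar\qquad(x\in\tv).
\end{equation}
It acts semilinearly on $H^{\tT}_*(\Grass_G)$ and on $H^T_*(\Grass_G)$, with $w[t^\lambda]=[t^{w\lambda}]$.

\begin{lemma}\label{l:borel}
Let $k\subset\QQ$ be a subring. The map $H^G_*(\Grass_G,k)\to H^T_*(\Grass_G,k)^W$ is bijective if and only if the torsion primes of $G$ are invertible in $k$. The same holds for $\tG$ and $\tT$.
\end{lemma}
\begin{proof}
By Borel \cite{Bor}, $p$ is a torsion prime if and only if $H^*(BG)$ has $p$-torsion; and if the torsion primes are invertible in $k$, then $R_G:=H^*(BG,k)$ is torsion-free and lies in even degrees. In that case the Serre spectral sequence of $G/T\to BT\to BG$ degenerates. By the Leray--Hirsch theorem, $R_{T,k}:=R_T\otimes k$ has a finite $R_G$-basis containing $1$, and
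\begin{equation}\label{LH}
\begin{aligned}
H^T_*(\Grass_G,k)&=R_{T,k}\otimes_{R_G}H^G_*(\Grass_G,k),\\
H^*_T(G/T,k)&=R_{T,k}\otimes_{R_G}R_{T,k}.
\end{aligned}
\end{equation}
So $H^G_*(\Grass_G,k)$ is a direct summand of the torsion-free module $H^T_*(\Grass_G,k)$. It equals the invariants rationally, hence also over $k$.

Conversely, the maps $\{t^0\}\to\Grass_G\to\mathrm{pt}$ make $H^*(BG,k)$ a summand of $H^G_*(\Grass_G,k)$. If some torsion prime is not invertible, this summand has torsion, and the map is not injective. Finally, $\tG$ is homeomorphic to $G\times\CC^\times$, so it has the same torsion primes as $G$, and the same proof applies to it.
\end{proof}

\subsection{The Whittaker reductions}\label{ss:Z}
The group $N^\vee\times N^\vee$ acts on $\calZ$ by $(n_1,n_2)(g,\xi)=(n_1gn_2^{-1},n_2\xi)$. We embed $B^\vee_\kappa$ in $\calZ$ by $(b,h)\mapsto(b,\kappa(h))$. By Lemma \ref{l:cell} and \eqref{fix}, the condition $gn_2\kappa(h)\in\Sigma$ holds if and only if $gn_2=n_1b$ with $n_1\in N^\vee$ and $b\in B^\vee_{\kappa(h)}$. In other words, the action map
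\begin{equation}\label{cover}
N^\vee\times N^\vee\times B^\vee_\kappa\to\calZ
\end{equation}
is the base change of $\eta$ along the projection $\calZ\to\Sigma$. By Lemma \ref{l:GS} it is faithfully flat. In particular $\calZ$ is flat over $\ZZ$, and
\begin{equation}\label{inj}
(\calO(\calZ)\otimes A)^{N^\vee\times N^\vee}\to\calO(B^\vee_\kappa)\otimes A\quad\text{is injective for every ring }A.
\end{equation}

Let $\calS$ be the stack $[\Sigma/N^\vee]$. Then $\kappa:\frt\to\calS$ is finite and faithfully flat, and $B^\vee_\kappa\to[\calZ/(N^\vee\times N^\vee)]$ is a base change of it. By Kostant's theorem \cite[\S1]{Ko}, the invariant polynomials make $\Sigma_\QQ$ a trivial $N^\vee$-torsor over $\frt_\QQ/\!\!/W$. Over $\ZZ$, the stack $\calS$ is presented by the groupoid
\[
Y=\frt\times_{\calS}\frt=\{(h,n,h')\in\frt\times N^\vee\times\frt\mid\kappa(h)=n\kappa(h')\}.
\]
The following lemma is known over $\CC$; cf.\ \cite{BC}.

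\begin{lemma}\label{l:Y}
There is an isomorphism of $R_T\otimes R_T$-algebras $\calO(Y)\cong H^*_T(G/T)$.
\end{lemma}
\begin{proof}
Regard both sides as modules over the first copy of $R_T$. They are finite and flat, and they are base changes of the corresponding algebras for $G_1$. So we may assume that $G$ has connected center. By the theorems of Kostant and Borel, both are subrings of $R_{T,\QQ}\otimes_{R_{T,\QQ}^W}R_{T,\QQ}$ that span it over $\QQ$. In particular they have rank $|W|$. As in Step I of Theorem \ref{th:main}, it remains to compare them after localizing at $\frp=pR_T$ for each prime number $p$. We show that both localizations are \'etale over $(R_T)_\frp$. Both are then the integral closure of this ring in the common generic fiber.

The roots $\beta^\vee$ are units in $(R_T)_\frp$. So restriction to the fixed points identifies $H^*_T(G/T)_\frp$ with a product of $|W|$ copies of $(R_T)_\frp$. Let $h$ be a geometric point of $\frt$ over $\frp$. By Lemma \ref{l:rss} we have $\kappa(h)=uh$ for some $u\in U^\vee$. By Lemma \ref{l:GS}, the fiber of $Y$ at $h$ is $\{gB^\vee\mid g^{-1}\kappa(h)\in\uperp\}$. It has length $|W|$ and contains the $|W|$ distinct points $u\dot wB^\vee$, so it is reduced.
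\end{proof}

\begin{theorem}\label{th:G}
Let $G$ be any connected reductive group over $\CC$.
\begin{enumerate}
\item Restriction to $B^\vee_\kappa$ is an isomorphism $\calO(\calZ)^{N^\vee\times N^\vee}\isom H^T_*(\Grass_G)^W$.
\item For $k\subset\QQ$, the resulting map $H^G_*(\Grass_G,k)\to\calO(\calZ)^{N^\vee\times N^\vee}\otimes k$ is bijective if and only if the torsion primes are invertible in $k$. In that case $\Sigma_k$ is a trivial $N^\vee$-torsor over $\frc=\Spec H^*(BG,k)$. For any section $\sigma:\frc\to\Sigma_k$, the group scheme $\Spec H^G_*(\Grass_G,k)$ is isomorphic to the stabilizer $G^\vee_\sigma\subset G^\vee\times\frc$.
\item There is a spectral sequence with
\[
E_2^{i,j}=H^i(N^\vee\times N^\vee,\calO(\calZ))^j,
\]
where $j$ is the degree from \S\ref{ss:cat}. It is the direct limit of spectral sequences converging to $H^G_{-i-j}(\Grass')$, where $\Grass'$ runs over the finite closed unions of $G(\CC[[t]])$-orbits. For $\Grass'=\{t^0\}$ this reads
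\[
H^i(N^\vee,\calO(\Sigma))^j\Longrightarrow H^{i+j}(BG,\ZZ).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Kostant's theorem, $\calZ_\QQ\cong N^\vee\times N^\vee\times J$, where $J\to\frt_\QQ/\!\!/W$ is the stabilizer of a Kostant slice. By \S\ref{ss:Z}, the pullback of $J$ to $\frt_\QQ$ is $B^\vee_{\kappa,\QQ}$. So $W$ acts on $B^\vee_{\kappa,\QQ}$, and the ring of invariants is $\calO(\calZ_\QQ)^{N^\vee\times N^\vee}$. The element $w$ sends $(b,h)$ to $(nbn^{-1},wh)$, where $n\kappa(h)=\kappa(wh)$.

For regular $h$, write $\kappa(h)=u_hh$ as in Lemma \ref{l:rss}, so that $B^\vee_{\kappa(h)}=u_hT^\vee u_h^{-1}$. The element $u_{wh}^{-1}nu_h$ sends $h$ to $wh$, so it normalizes $T^\vee$ and represents $w$. Thus $w$ sends $e^\lambda$ to $e^{w\lambda}$, and the action agrees with the topological one. This proves (1) over $\QQ$. By \eqref{inj} for $A=\ZZ$ and $A=\FF_p$, the restriction map to $\calO(B^\vee_\kappa)$ is injective with torsion-free cokernel. Hence (1) holds over $\ZZ$.

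(2) The first assertion follows from (1) and Lemma \ref{l:borel}. Suppose that the torsion primes are invertible in $k$. Then $\frt_k\to\frc$ is finite and faithfully flat, and $Y_k=\frt_k\times_\frc\frt_k$ by \eqref{LH} and Lemma \ref{l:Y}. Hence $\calS_k=\frc$, which means that $\Sigma_k\to\frc$ is an $N^\vee$-torsor. It is trivial because $\frc$ is affine and $N^\vee$ is an iterated extension of copies of $\GG_a$.

A section $\sigma$ gives $\calZ_k\cong N^\vee\times N^\vee\times J$, where $J=\{(g,c,c')\mid g\sigma(c)=\sigma(c')\}$. The two maps $J\to\frc$ agree on the faithfully flat cover $B^\vee_{\kappa,k}=J\times_\frc\frt_k$. So they agree, and $J=G^\vee_\sigma$. Thus $\calO(G^\vee_\sigma)=H^G_*(\Grass_G,k)$. The group laws can be compared after pullback to $\frt_k$. There the identification of $G^\vee_\sigma$ with $B^\vee_\kappa$ is conjugation by a section of $N^\vee$, so the comparison follows from Theorem \ref{th:main}(2) and \eqref{LH}.

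(3) By faithfully flat descent, $H^*(N^\vee\times N^\vee,\calO(\calZ))$ is the cohomology of the cosimplicial ring of functions on the \v Cech nerve of $B^\vee_\kappa\to[\calZ/(N^\vee\times N^\vee)]$. By \S\ref{ss:Z}, its $i$-th term is
\[
\calO(B^\vee_\kappa)\otimes_{R_T}\calO(Y)^{\otimes_{R_T}i}.
\]
On the other side, take the direct image on $BG$ of the equivariant dualizing complex of $\Grass'$, and apply cohomological descent along the fiber bundle $BT\to BG$. The complex is bounded, so we get a spectral sequence converging to $H^G_*(\Grass')$. The $i$-th space of the nerve is the Borel construction of $(G/T)^i$ for $T$. By the K\"unneth formula,
\[
E_1^{i,*}=H^T_{-*}(\Grass')\otimes_{R_T}H^*_T(G/T)^{\otimes_{R_T}i}.
\]
In the limit over $\Grass'$, Theorem \ref{th:main} and Lemma \ref{l:Y} identify the terms of the two cosimplicial modules. The terms are torsion-free, so compatibility with the coface maps can be checked over $\QQ$. There, by the proof of (1), both are obtained by tensoring $H^T_*(\Grass_G,\QQ)^W$ with the Amitsur complex of $R_{T,\QQ}^W\to R_{T,\QQ}$. For $\Grass'=\{t^0\}$ the same argument applies with the nerve of $\frt\to\calS$.
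\end{proof}

\begin{remark}\label{r:spin}
One cannot strengthen (3) to an isomorphism between $H^G_*(\Grass_G)$ and $H^*(N^\vee\times N^\vee,\calO(\calZ))$ compatible with the maps to $H^T_*(\Grass_G)$. For $G=\mathrm{Spin}_{12}$ there is an element $c\in R_T^W$ outside the image of $H^*(BG,\ZZ)$, by Feshbach \cite{F}; see also \cite{BW}. By (1), the class $c[t^0]$ comes from an invariant function on $\calZ$. Pushing forward to a point shows that it does not come from $H^G_*(\Grass_G)$. The spectral sequence for $\{t^0\}$ therefore has a nonzero differential. So does the one for $\Grass_G$, of which it is a retract.
\end{remark}

\section{The quantum Toda algebra}\label{s:toda}

\subsection{Definition}\label{ss:toda}
Let $X=N^\vee\backslash G^\vee$, a smooth separated scheme over $\ZZ$, and let $j:B^\vee\to X$ be the open embedding. Form the sheaf of rings $\calO_X\otimes\bU$, in which $x\varphi-\varphi x=\hbar\,\partial_x\varphi$ for $x\in\gv$. The kernel of the action map $\calO_X\otimes\gv\to\calT_X$ has fiber $\Ad(g^{-1})\nv$ at $N^\vee g$. Let $\calD$ be the quotient of $\calO_X\otimes\bU$ in which each local section $z$ of this kernel is set equal to the function $\psi(\Ad(g)z)$. This is the sheaf of $\psi$-twisted $\hbar$-differential operators on $X$, without divided powers.

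By the Poincar\'e--Birkhoff--Witt theorem, the order filtration of $\calD$ has associated graded $(\Sym\calT_X)[\hbar]$. In particular $\calD(B^\vee)=\calO(B^\vee)\otimes\bU(\bv)$. This ring acts on $P$ by \eqref{action}, and its action on $1\in P$ identifies
\begin{equation}\label{DP}
\calD(B^\vee)/\calD(B^\vee)\uv=P.
\end{equation}
The $S$-module structure of $P$ becomes right multiplication by $\bU(\tv)$.

Put
\[
\calE=\calD/\np\calD,\qquad\calK=\Gamma(X,\calE),\qquad\bT=\calK^{N^\vee},
\]
where $N^\vee$ acts through right translation on $X$. On $\calE$, right multiplication by $y-\psi(y)$ is $-\hbar$ times the infinitesimal action of $y\in\nv$. So an element $D\in\bT$ satisfies $D\np=0$, and $D'\mapsto DD'$ defines an endomorphism of the right $\calD$-module $\calE$. Composition makes $\bT$ a $\ZZ[\hbar]$-algebra, graded by the rule of \S\ref{ss:cat}. By descent along $G^\vee\to X$, it is the reduction of the $\hbar$-differential operators on $G^\vee$ by $N^\vee\times N^\vee$ considered in \cite{BF}, taken over $\ZZ$ and written with right ideals in place of left ideals.

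By \eqref{DP}, restriction to $B^\vee$ gives a degree-preserving map
\[
\chi:\calK\to\calE(B^\vee)/\calE(B^\vee)\uv=\calM .
\]

\begin{lemma}\label{l:res}
\begin{enumerate}
\item[]
\item The Chevalley--Eilenberg complex $\bigwedge^\bullet\nv\otimes\calD$ for left multiplication by $\np$ is a resolution of $\calE$. For every affine open $X'\subset X$, the module $\calE(X')$ is flat over $\ZZ[\hbar]$, and $\calE(X')/p$ is free over $\FF_p[\hbar]$ for each prime $p$.
\item The Chevalley--Eilenberg complex $\calL=\calD\otimes\bigwedge^\bullet\uv$ for right multiplication by $\uv$ is a resolution of $j_*P$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Filter by order. The associated graded complex is obtained by adjoining $\hbar$ to the Koszul complex of the $d$ functions on $T^*X$ given by the $\partial_{f_\beta}$. Over an algebraically closed field, $X$ is the union of the strata $N^\vee\backslash N^\vee\dot wT^\vee N^\vee$, of dimension $\ell(w)+r$. At each point of this stratum the map $\nv\to\calT_X$ has rank $\ell(w)$. So the common zero locus of the $d$ functions has dimension $\dim X+r$, that is, codimension $d$. The Koszul complex is therefore exact in positive degrees over every field. Hence it is so over $\ZZ$, and its zeroth homology is flat over $\ZZ$. Thus our complex is a resolution, and $\calE(X')$ has an increasing exhaustive filtration with quotients of the form $A[\hbar]$, with $A$ flat over $\ZZ$. This gives the remaining assertions.

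(2) Since $\calD(B^\vee)$ is free over $\bU(\uv)$, the complex $j^*\calL$ resolves $P$. The map $j$ is affine, so it suffices to show that the cone of $\calL\to j_*j^*\calL$ is acyclic. This is a bounded complex of flat quasi-coherent left $\calO_X$-modules on a noetherian scheme. It is therefore acyclic if its geometric fibers are. So we must show that the fiber of $\calL$ is acyclic at each geometric point $N^\vee g$ outside $B^\vee$.

Take $z\in\uv_k$ as in Lemma \ref{l:cell}. The fiber $E$ of $\calD$ at this point is a right $\bU\otimes k$-module, generated by an element $v$ with $vz=v$. For $u\in\bU\otimes k$ we have $vu(z-1)=-\hbar\,v\ad_z(u)$. Hence $z-1$ is locally nilpotent on $E$, and the action of $z$ on the complex $E\otimes\bigwedge^\bullet\uv$ is invertible. By Cartan's formula this action is homotopic to zero. So the complex is acyclic.
\end{proof}

We order the factors of the convolution product on $H^{\tG}_*(\Grass_G)$ so that $H^*_{\tG}(\mathrm{pt})$ acts by right multiplication.

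\begin{theorem}\label{th:toda}
For every $G$, the map $\chi$ restricts to an isomorphism
\[
\bT\isom\calM^W=H^{\tT}_*(\Grass_G)^W.
\]
For a subring $k\subset\QQ$, the resulting map $H^{\tG}_*(\Grass_G,k)\to\bT\otimes k$ is a ring homomorphism. It is bijective if and only if the torsion primes of $G$ are invertible in $k$.
\end{theorem}
\begin{proof}
For $\lambda\in\Lambda$, let $\tau_\lambda$ be the $\ZZ[\hbar]$-automorphism of $S$ given on $\tv$ by $x\mapsto x+\langle x,\lambda\rangle\hbar$.

Step I. Extend scalars along a flat map $\ZZ[\hbar]\to\CC$ that sends $\hbar$ to a transcendental number. We show that $\chi:\bT_\CC\to\calM_\CC^W$ is bijective. This is close to \cite[Theorem 3]{BF}, but we need it for the specific map $\chi$.

The algebra $\bU_\CC$ is the usual enveloping algebra. Its center $\frZ$ is identified with $S_\CC^W$, for the action \eqref{dot}, by the Harish-Chandra isomorphism. Put $E_0=\bU_\CC/\np\bU_\CC$. We use the following theorem of Kostant \cite{Ko} and Skryabin \cite{Sk}. The module $E_0$ is free over $\frZ$, and the annihilator of $\np$ in it is $\frZ$. If $E$ is any right $\bU_\CC$-module on which $\np$ is locally nilpotent, and $E'$ is the annihilator of $\np$ in $E$, then $E'\otimes_\frZ E_0\isom E$.

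Now $E_0$ is free over $\bU_\CC(\uv)$, and $E_0/E_0\uv=S_\CC$ is free over $\frZ$. So any such $E$ has no higher $\uv$-homology, and $E/E\uv=E'\otimes_\frZ S_\CC$. This applies to each $H^i(X,\calE)_\CC$, since these are algebraic $N^\vee$-modules.

Choose a finite affine open cover of $X$ that includes $B^\vee$. Let $\check C(\calD)$ be its alternating \v Cech complex, and consider the total complex of
\[
\textstyle\bigwedge^\bullet\nv\otimes\check C(\calD)_\CC\otimes\bigwedge^\bullet\uv .
\]
By Lemma \ref{l:res}(2) it is quasi-isomorphic to $\bigwedge^\bullet\nv\otimes P_\CC$, so its cohomology in degree $0$ is $\calM_\CC$. By Lemma \ref{l:res}(1) it is quasi-isomorphic to $\check C(\calE)_\CC\otimes\bigwedge^\bullet\uv$. By the previous paragraph, its cohomology in degree $0$ is then $\calK_\CC/\calK_\CC\uv$. Projecting to the member $B^\vee$ of the cover shows that the resulting isomorphism is induced by $\chi$. Thus
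\[
\chi:\bT_\CC\otimes_{S_\CC^W}S_\CC\isom\calM_\CC .
\]
The action of $W$ on the second factor gives a semilinear action $\star$ on $\calM_\CC$, whose invariants are identified by $\chi$ with $\bT_\CC$. It remains to show that $w\star e^\lambda=e^{w\lambda}$.

The action $\star$ commutes with left multiplication by $\frZ\subset\bT_\CC$. Since $e^\lambda\in P$ is a highest weight vector, $c\in\frZ=S_\CC^W$ acts on it by the scalar $\tau_\lambda(c)$. The restrictions of the $\tau_\lambda$ to $S^W_\CC$ are pairwise distinct, because an automorphism fixing $S_\CC^W$ lies in the finite group $W$. As $w\tau_\lambda w^{-1}=\tau_{w\lambda}$, it follows that $w\star e^\lambda$ is a multiple of $e^{w\lambda}$ over $\Frac S_\CC$.

The fiber of $\calD_\CC$ at the base point of $X$ is $E_0$. Passing to this fiber gives a map of right $\bU_\CC$-modules $\calK_\CC\to E_0$, which induces $\epsilon$ on $\uv$-coinvariants. It sends $\bT_\CC$ into $\frZ$, so $\epsilon$ is equivariant for $\star$. Since $\epsilon(e^\lambda)=1$ for all $\lambda$, we get $w\star e^\lambda=e^{w\lambda}$.

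Step II. We return to $\ZZ[\hbar]$. Both $\bT$ and $\calM$ are torsion-free over this ring. By Step I, $\chi$ embeds $\bT$ in $\calM^W$, and the cokernel is a torsion module. The cokernel is graded, so each homogeneous element of it is killed by some $n\hbar^i$ with $n\neq0$. It therefore suffices to show the following, for $D\in\bT$ and for $\varpi$ equal to $\hbar$ or to a prime number: if $\chi(D)\in\varpi\calM$, then $D\in\varpi\bT$.

Let $A$ be $\ZZ$ or $\FF_p$. By the definition of $\calD$, the global sections of $(\calE\otimes A)/\hbar$ are the functions on $\calZ\otimes A$ invariant under the first copy of $N^\vee$, and $\chi$ reduces to restriction to $B^\vee_\kappa$. By Lemma \ref{l:res}(1), $\hbar$ is injective on $\calE\otimes A$. So \eqref{inj} shows that an invariant global section of $\calE\otimes A$, whose image in $\calM\otimes A$ is divisible by $\hbar$, is $\hbar$ times an invariant global section.

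For $A=\ZZ$ this settles the case $\varpi=\hbar$. If $\chi(D)\in p\calM$, take $A=\FF_p$. Since $\hbar$ is injective on $\calM/p$, the argument can be repeated indefinitely. It shows that $D$ modulo $p$ is divisible by every power of $\hbar$. By Lemma \ref{l:res}(1) it is zero. As $\calE$ has no $p$-torsion, we get $D\in p\bT$.

Step III. We compare the products. Make $Q[\Lambda]=\bigoplus e^\lambda Q$ into the ring of difference operators, by the rules $e^\lambda e^\mu=e^{\lambda+\mu}$ and $c\,e^\lambda=e^\lambda\tau_\lambda(c)$ for $c\in Q$. Right multiplication by $e^\lambda$ and by $\bU(\tv)$ preserves $\calD(B^\vee)\uv$, and so descends to $\calM$. On $\calM\otimes_SQ=Q[\Lambda]$ it is right multiplication in this ring. It commutes with the left action of $\bT$ on $\calM$. Hence
\[
\chi(DD')=D\bigl(1\cdot\chi(D')\bigr)=\chi(D)\chi(D').
\]
The fixed point localization map $H^{\tG}_*(\Grass_G)\to Q[\Lambda]$ is also a ring homomorphism. This can be checked with complex coefficients, where the twist by $\rho$ is a change of coordinates, and there it is \cite[\S5, Remark 5.23]{BFN}. So $H^{\tG}_*(\Grass_G)\to\bT$ is a ring homomorphism. The last assertion is Lemma \ref{l:borel}.
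\end{proof}

\end{document}
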